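\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\heading}[1]{\smallskip\par\noindent{\bfseries #1}}
\newcommand{\lint}[1]{\mbox{\sffamily $#1$-LengthINT}}
\newcommand{\nint}[1]{\mbox{\sffamily $#1$-NestedINT}}
\newcommand{\cNP}{\mbox{\sffamily NP}}
\newcommand{\cP}{\mbox{\sffamily P}}
\newcommand{\diff}{\operatorname{diff}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\calT}{\mathcal{T}}

\title{The Count of Lengths of Interval Graphs Is Hard\\
to Approximate within a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{interval count} of an interval graph is the least number of different lengths in its
interval representations. Graphs of interval count at most $k$ are called \emph{$k$-length interval
graphs}. Their structure is poorly understood, and Klav\'{\i}k, Otachi and \v{S}ejnoha proposed the
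larger class of \emph{$k$-nested interval graphs}, recognizable in linear time, as a substitute.

\hskip 2em We prove that no tractable substitute can be close. For every sufficiently large fixed
$k$, it is \cNP-hard to distinguish graphs representable by $k$ lengths from graphs requiring more
than $k^{1+1/300}$ lengths. Further, it is \cNP-hard to approximate the interval count of $n$-vertex
graphs within the factor $n^{1/3300}$, which is best possible up to the exponent. Both results hold
for split interval graphs and for interval orders. The reduction is elementary and does not use the
PCP theorem.
\end{abstract}

\section{Introduction}

An \emph{interval representation} of a graph $G$ assigns a closed interval of the real line to each
vertex so that two vertices are adjacent exactly when their intervals meet. Graphs having one are
\emph{interval graphs}. A graph is \emph{split} if its vertices can be partitioned into a clique and
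an independent set. We write $[n]=\{1,\dots,n\}$.

\heading{The Studied Parameters.}
The \emph{interval count} $\lambda(G)$ is the least number of different lengths in a representation
of $G$. The \emph{nesting} $\nu(G)$ is the least $k$ such that some representation has no chain of
$k+1$ intervals ordered by strict inclusion. Following~\cite{kos}, the graphs with $\lambda(G)\le k$
form the class \lint{k} and those with $\nu(G)\le k$ form the class \nint{k}. Always
$\nu(G)\le\lambda(G)$, and by a theorem of Roberts~\cite{roberts} the two classes coincide for $k=1$.

A representation also defines an \emph{interval order}, in which $u$ precedes $v$ when the interval
of $u$ lies entirely to the left of the interval of $v$. The interval count of this order is the
least number of lengths among the representations defining it.

\heading{Approximate Recognition.}
For $k\le k'$, we study the following promise problem. For $k=k'$, it is the recognition of \lint{k}.

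\begin{center}
\fbox{\begin{tabular}{rp{10cm}}
{\bfseries Problem:}&\textsc{GapCount}$(k,k')$\\
{\bfseries Input:}&An interval graph $G$ with $\lambda(G)\le k$ or $\lambda(G)>k'$.\\
{\bfseries Question:}&Is $\lambda(G)\le k$?
\end{tabular}}
\end{center}

\heading{Previous Results and Motivation.}
The study of the interval count goes back to a question of Graham; see~\cite{lap,fishburn}.
Efficient algorithms are known for restricted versions: for the lengths zero and one~\cite{skrien},
for extended bull-free graphs~\cite{cos}, and for two lengths with a given partition into two
connected parts~\cite{joos}. Bir\'o, K\'ezdy and Lehel~\cite{bkl} characterize the interval orders of
height three with interval count at most two, and they list the general recognition problem as open
for every $k\ge2$.

The closest hardness results concern inputs which carry metric data. Pe'er and Shamir~\cite{ps} prove
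\cNP-completeness when the length of each interval is prescribed. Klav\'{\i}k, Otachi and
\v{S}ejnoha~\cite{kos} prove that it is \cNP-hard to extend a partial representation using two
lengths. We know of no earlier result on the hardness of approximating $\lambda(G)$.

The difficulty of \lint{k} is the reason why the classes \nint{k} were proposed in~\cite{kos}, where
$\nu(G)$ is computed in linear time. The nesting can be a poor estimate, since $\lambda$ is unbounded
on \nint{2}~\cite{fishburn}. One could still hope that some other tractable parameter stays close to
$\lambda$, or that a representation with nearly the least number of lengths can be found efficiently.

\heading{Our Results.}
We show that both hopes fail unless $\cP=\cNP$.

\begin{theorem}\label{thm:fixed}
There is a constant $k_0$ such that for every fixed integer $k\ge k_0$, the problem
\textsc{GapCount}$(k,k^{1+1/300})$ is \cNP-hard, even for split interval graphs.
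\end{theorem}

So unless $\cP=\cNP$, for $k\ge k_0$ no class $\mathcal C$ satisfying
$$\lint{k}\subseteq\mathcal C\subseteq\lint{\lfloor k^{1+1/300}\rfloor}$$
can be recognized in polynomial time. When $k$ grows with the input, the gap becomes polynomial in
the size of the graph.

\begin{theorem}\label{thm:poly}
It is \cNP-hard to approximate $\lambda(G)$ within the factor $n^{1/3300}$, where $n$ is the number
of vertices, even for split interval graphs.
\end{theorem}

Since $1\le\lambda(G)\le n$, only the exponent can be improved. Both theorems hold for interval
orders as well. The construction also separates the two parameters without any complexity assumption.

\begin{proposition}\label{prop:nesting}
For infinitely many $n$, some $n$-vertex split interval graph $G$ satisfies
$\lambda(G)\ge\frac19\,n^{1/3300}\,\nu(G)$.
\end{proposition}

We have not optimized the exponents. The constant $k_0$ is very large, and the method says nothing
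about small values such as $k=2$.

The proof has three steps. In Section~\ref{sec:ordered}, we pass to a rigid problem: place the
vertices of an ordered graph on the line so that its edges have few different lengths. In
Section~\ref{sec:tests}, we use nesting to give many sets of edges their own separate supplies of
lengths. In Section~\ref{sec:formulas}, we encode satisfiability by such sets.
Section~\ref{sec:reduction} puts the steps together.

Several ingredients have predecessors. The rigid problem is an ordered variant of the difference
index of graphs~\cite{harrington,haslegrave}. Representations in which many intervals share a point
and have a prescribed order of endpoints are studied in~\cite{bkl}. Counting differences along short
paths is a standard device of additive combinatorics~\cite{tv}, and we sample with pairwise
independent affine maps~\cite{cw}. The only outside results used are the \cNP-hardness of
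satisfiability~\cite{cook} and Bertrand's postulate.

\section{From Ordered Graphs to Interval Graphs}\label{sec:ordered}

In this section, we show that the interval count captures, up to a constant factor, a problem in which
endpoints have no freedom of movement.

\heading{Definitions.}
Let $V$ be a finite linearly ordered set. A \emph{placement} of $V$ is a strictly increasing map
$x:V\to\mathbb R$. For $F\subseteq V\times V$, its set of \emph{differences} is
$$D(x,F)=\{x(v)-x(u):(u,v)\in F\}.$$
An \emph{ordered bipartite graph} $H$ has a linearly ordered vertex set in which all \emph{left}
vertices precede all \emph{right} vertices. Every edge is a pair $uv$ with $u$ left and $v$ right. We
put
$$\diff(H)=\min_x|D(x,E(H))|,$$
where $x$ ranges over all placements of $V(H)$. Throughout this section, $H$ is connected and has at
least one edge.

\heading{The Graph $G(H,q)$.}
Let $q$ be a positive integer. A \emph{cell} is a pair $(w,i)\in V(H)\times[q]$, and it is left or
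right according to $w$. We list the cells in the lexicographic order. Into this list, we insert one
\emph{left marker} before each left cell and one more after the last left cell. Similarly, we insert
one \emph{right marker} after each right cell and one more just before the first right cell. So every
cell is surrounded by two markers of its own side.

The markers form an independent set of $G(H,q)$. The remaining vertices form a clique, and they are
the following:
\begin{itemize}
\item For each $uv\in E(H)$ and $i\in[q]$, a \emph{main vertex} $(uv,i)$. It is adjacent to the markers
listed between the cells $(u,i)$ and $(v,i)$.
\item Two \emph{guards}. One is adjacent to all left markers, and the other to all right markers.
\end{itemize}
There are no other edges. The graph $G(H,q)$ is split and has $q(|V(H)|+|E(H)|)+4$ vertices.

\begin{lemma}\label{lem:upper}
The graph $G=G(H,q)$ is an interval graph and $\lambda(G)\le\diff(H)+2$.
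\end{lemma}

\begin{proof}
Take a placement $x$ and a small $\eta>0$. We put the cell $(w,i)$ at the point $x(w)+i\eta$; these
points follow the order of the cells. The main vertex $(uv,i)$ is represented by the interval from the
cell $(u,i)$ to the cell $(v,i)$, of length $x(v)-x(u)$. The markers are represented by short disjoint
intervals of one common length, placed according to the list. The guards are two long intervals of one
common length, touching at a point between the last left marker and the first right marker.\qed
\end{proof}

For the converse, we first check that every representation follows the list.

\begin{lemma}\label{lem:segments}
In every representation of $G(H,q)$, possibly after a reflection, we can assign to each cell $(w,i)$ a
closed segment $J(w,i)$ of positive length such that:
\begin{enumerate}
\item[(i)] The segments have disjoint interiors and follow the order of the cells. The segments
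$J(w,i)$ and $J(w,i+1)$ share an endpoint.
\item[(ii)] The interval of $(uv,i)$ starts in $J(u,i)$ and ends in $J(v,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals of the clique have a common point $o$. No marker contains $o$, since each marker misses
a guard. If two markers lie on the same side of $o$, then the neighborhood of the farther one is
contained in the neighborhood of the nearer one. The guards make the neighborhoods of a left marker
and a right marker incomparable. So we may assume that the left markers lie to the left of $o$ and the
right markers to the right.

Every vertex of $H$ has an edge. Therefore the neighborhoods of the left markers strictly increase
along the list, and those of the right markers strictly decrease. It follows that the markers appear
in the order of the list. For each marker, choose its endpoint nearest to $o$. Let $J(w,i)$ be the
segment between the chosen points of the two markers surrounding $(w,i)$. Then (i) holds. The interval
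of $(uv,i)$ contains $o$, and it meets the inner but not the outer marker at each of its two cells.
This gives (ii).\qed
\end{proof}

\heading{Removing the Slack.}
Endpoints can move inside their segments, which might save many lengths. We show that among the $q$
parallel copies of $H$, there is one whose segments are all short compared to the distances between
them.

\begin{lemma}\label{lem:lower}
Let $H$ have diameter at most $\Delta$, let $\kappa$ be a positive integer, and let
\begin{equation}\label{eq:q}
q=2(2\Delta+3)\cdot\min\bigl\{(2\kappa+1)^\Delta,(2\Delta+1)^\kappa\bigr\}.
\end{equation}
If $\lambda(G(H,q))\le\kappa$, then $\diff(H)\le4\kappa$.
\end{lemma}

\begin{proof}
Take a representation whose set of lengths $\Lambda$ has at most $\kappa$ elements, and the segments
of Lemma~\ref{lem:segments}. Let
$$\theta=\min_{i\in[q]}\ \max_{w\in V(H)}|J(w,i)|,$$
and let $i_0$ attain the minimum. Let $S$ be that one of the halves $\{1,\dots,q/2\}$ and
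$\{q/2+1,\dots,q\}$ which avoids $i_0$.

\emph{For every vertex $u$, the segments $J(u,i)$ with $i\in S$ have total length at least $\theta$.}
Suppose that this fails for $u$. Then their union is a segment shorter than $\theta$, and we fix a
point $z$ in it. Let $\Sigma$ be the set of all sums of at most $\Delta$ terms from
$\Lambda\cup(-\Lambda)$. Counting sequences of terms gives $|\Sigma|\le(2\kappa+1)^\Delta$, and
counting vectors of coefficients gives $|\Sigma|\le(2\Delta+1)^\kappa$.

For $i\in S$, let $w_i$ be a vertex nearest to $u$ in $H$ with $|J(w_i,i)|\ge\theta$. It exists by the
definition of $\theta$. Take a shortest path from $u$ to $w_i$. Starting at $z$, we follow the
intervals $(e,i)$ for the edges $e$ of this path: we jump to an endpoint of the next interval and then
cross the interval. There are at most $\Delta$ jumps, and each is shorter than $\theta$ by the choice
of $z$ and $w_i$. We finish in $J(w_i,i)$. So $J(w_i,i)$ meets the window
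$[z+\tau-\Delta\theta,\ z+\tau+\Delta\theta]$ for some $\tau\in\Sigma$.

The $q/2$ segments $J(w_i,i)$ have disjoint interiors and lengths at least $\theta$. So each window
meets at most $2\Delta+2$ of them. We get $q/2\le(2\Delta+2)|\Sigma|$, contradicting~\eqref{eq:q}.

\emph{Rounding.} Let $y(w)$ be the left endpoint of $J(w,i_0)$, and let $w<w'$. If $S$ is the upper
half, then all $J(w,i)$ with $i\in S$ lie between $y(w)$ and $y(w')$. If $S$ is the lower half, then
all $J(w',i)$ with $i\in S$ do. In both cases $y(w')-y(w)\ge\theta$, so
$x(w)=\lfloor y(w)/\theta\rfloor$ is a placement.

Let $\ell\in\Lambda$ be the length of $(uv,i_0)$. Both $J(u,i_0)$ and $J(v,i_0)$ have length at most
$\theta$, so $|y(v)-y(u)-\ell|\le\theta$. Hence the integer $x(v)-x(u)$ differs from $\ell/\theta$ by
less than $2$. Each $\ell$ allows at most four such integers.\qed
\end{proof}

The number $q$ is polynomial in $\kappa$ when $\Delta$ is bounded, and polynomial in $\Delta$ when
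$\kappa$ is bounded. These two cases lead to our two theorems.

\heading{Interval Orders.}
All representations built in Lemma~\ref{lem:upper} define the same interval order, and every
representation of this order represents $G(H,q)$. So Lemmas~\ref{lem:upper} and~\ref{lem:lower} also
hold for the interval count of this order, and so do our theorems.

\section{Combining Tests by Nesting}\label{sec:tests}

The number $\diff(H)$ counts the differences of all edges together. In this section, we show how to
bound the differences of many sets of pairs separately.

\heading{Tests.}
A \emph{test} $\calT$ on an ordered set $V$ consists of a list of $n$ subsets of $V\times V$, called
its \emph{families}, and a positive integer $\beta$, called its \emph{budget}. Its \emph{weight} is
$n\beta$. A placement $x$ \emph{passes $\calT$ with tolerance $T$} if $|D(x,F)|\le T\beta$ holds for
all but at most $n/1000$ of the families $F$.

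\begin{lemma}\label{lem:combine}
Let $M$ be an integer and let $\calT_1,\calT_2,\calT_3$ be tests on $V$ with budgets
$\beta_1,\beta_2,\beta_3$ and weights at most $M/4$. Let $F_0\subseteq V\times V$ be the edge set of a
connected graph on $V$ of diameter at most $\Delta_0$. In polynomial time in $M$ and $|V|$, we can
construct an ordered bipartite graph $H$ with $2M|V|$ vertices such that:
\begin{enumerate}
\item[(i)] The graph $H$ is connected and has diameter at most $2\Delta_0+2$.
\item[(ii)] If a placement $x$ of $V$ satisfies $|D(x,F_0)|\le M$, and $|D(x,F)|\le A\beta_i$ for
every $i$ and every family $F$ of $\calT_i$, then $\diff(H)\le(2A+4)M$.
\item[(iii)] If $\diff(H)\le KM$, then some placement of $V$ passes all three tests with tolerance
$(17000K)^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calT_i$ have $n_i$ families. We distribute the residues modulo $M$ as follows. Each family of
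$\calT_i$ receives
$$m_i=\Bigl\lfloor\frac{M}{4n_i\beta_i}\Bigr\rfloor\ge\frac{M}{8n_i\beta_i}$$
residues, which uses at most $3M/4$ residues in total. One further residue goes to $F_0$, and the rest
go to the empty set. Let $F(r)$ be the set which received the residue of $r$.

The graph $H$ consists of $2M$ copies of $V$ in the order $L_1,\dots,L_M,R_1,\dots,R_M$, where the
first $M$ copies are left. We write $L_au$ and $R_bu$ for the copies of $u\in V$. For all
$a,b\in[M]$, we join $L_au$ to $R_bv$ whenever $u=v$ or $(u,v)\in F(b-a)$.

\emph{The part (i).} The copies of one element $u$ span a complete bipartite graph. If $u$ and $v$
form a pair of $F_0$, in either order, then every copy of $u$ is within distance two of some copy of
$v$. This gives the bound.

\emph{The part (ii).} For a large $Z$, we place $L_au$ at $aZ+x(u)$ and $R_bu$ at $(M+b)Z+x(u)$. The
differences of the edges between $L_a$ and $R_b$ lie in $(M+b-a)Z+\bigl(\{0\}\cup D(x,F(b-a))\bigr)$.
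Each residue is attained by at most two values of $b-a$. So the number of differences is at most
$$2\Bigl(M+|D(x,F_0)|+\sum_{i=1}^3n_im_i\cdot A\beta_i\Bigr)\le(2A+4)M.$$

\emph{The part (iii).} Take a placement $y$ of $H$ with at most $KM$ differences. Let $\mu(a,b)$ be the
number of differences of the edges between $L_a$ and $R_b$. If $a<a'$ and $b'<b$, then every edge
between $L_{a'}$ and $R_{b'}$ is nested in every edge between $L_a$ and $R_b$, so it is strictly
shorter. Hence the numbers $\mu(a,b)$ with a fixed value of $a+b$ sum to at most $KM$, and
$$\sum_{a,b}\mu(a,b)\le2KM^2.$$
So the mean of $\mu$ over all pairs is at most $2K$. There are $Mn_im_i\ge M^2/(8\beta_i)$ pairs
$(a,b)$ for which the residue of $b-a$ went to $\calT_i$. The mean of $\mu$ over these pairs is at most
$16K\beta_i$.

For each $a$, the map $x_a(u)=y(L_au)$ is a placement of $V$. For $(u,v)\in F(b-a)$ and arbitrary
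$a',b'\in[M]$, the graph $H$ contains the walk $L_au,\ R_bv,\ L_{a'}v,\ R_{b'}v,\ L_av$. The number
$x_a(v)-x_a(u)$ is the alternating sum of the differences of its four edges. Therefore
$$|D(x_a,F(b-a))|\le\mu(a,b)\,\mu(a',b)\,\mu(a',b')\,\mu(a,b').$$
Choose $a,a',b'\in[M]$ and a residue $r$ of $\calT_i$ uniformly and independently, and let
$b\equiv a+r$. Then $F(r)$ is a uniform family of $\calT_i$, and each of the pairs $(a',b)$, $(a',b')$
and $(a,b')$ is uniform in $[M]^2$. By the inequality of arithmetic and geometric means,
$$\mathbb E\biggl[\Bigl(\frac{|D(x_a,F(r))|}{\beta_i}\Bigr)^{1/4}\biggr]\le\frac{16K+2K+2K+2K}{4}=5.5K.$$
Summing over $i$, we find one $a$ for which the mean over $r$ is at most $16.5K$ in each of the three
tests. By Markov's inequality, $x_a$ passes each test with tolerance $(17000K)^4$.\qed
\end{proof}

\section{Encoding Formulas by Tests}\label{sec:formulas}

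In this section, we construct three tests from a formula. They can be passed with a constant tolerance
if the formula is satisfiable, and they cannot be passed even with a large tolerance otherwise.

\heading{Intuition.}
A variable is a row of equally spaced points, called a \emph{dial}, and its value is the spacing. The
spacing is either once or twice that of a \emph{ruler}. A literal is true when the dial matches the
corresponding points of the ruler. If the literal is false, the mismatch between them takes many
different values.

For a clause, we add up the mismatches of its three literals, each evaluated at $p$ sampled points. If
one mismatch is constant, there are at most $p^2$ sums. Otherwise there are about $p^3$ of them.

The difficulty is that a placement need not be equally spaced. For instance, it may follow one spacing
on a coarse scale and the other on a fine scale. We show that at least one of the two mismatches of a
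dial always takes very many values, far more than $p$. A random sample cannot tell this mismatch from
an injective function, so mixing the two spacings gains nothing.

\subsection{Colored Formulas}

In a \emph{colored formula} $\Phi$, each variable $j$ has a color from $\{1,2,3\}$ and takes a value
$v(j)\in\{1,2\}$. A clause consists of variables $j_1,j_2,j_3$, where $j_c$ has the color $c$, and of
values $\sigma_1,\sigma_2,\sigma_3\in\{1,2\}$. It is satisfied if $v(j_c)=\sigma_c$ for some $c$.
Variables and clauses are called \emph{items}, and $|\Phi|$ is their number.

A \emph{layout} is a bijection $\pos$ from the items to $[|\Phi|]$. Its \emph{offsets} are the numbers
$\pos(C)-\pos(j)$, where $j$ is a variable of a clause $C$.

\begin{lemma}\label{lem:sat}
There is a constant $t\ge20$ such that satisfiability is \cNP-hard for colored formulas given with a
layout having at most $t$ different offsets.
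\end{lemma}

\begin{proof}
We use a table, as in the proof of the Cook--Levin theorem. Take a formula in conjunctive normal form
with $m$ clauses and $n$ variables. For each entry $(i,j)\in[m]\times\{0,\dots,n\}$, we introduce
Boolean variables $X_{ij}$ and $Y_{ij}$ with these constraints:
\begin{itemize}
\item $X_{ij}=X_{i-1,j}$ for $i\ge2$.
\item $Y_{i0}$ is false and $Y_{in}$ is true.
\item For $j\ge1$, if $Y_{ij}$ is true, then $Y_{i,j-1}$ is true or giving the value $X_{ij}$ to the
$j$-th variable satisfies the $i$-th clause.
\end{itemize}
The constraints can be met if and only if the formula is satisfiable.

We replace each $X_{ij}$ and $Y_{ij}$ by three copies, one of each color, constrained to be equal.
Every constraint involves at most three variables, so it can be written as a condition on one copy of
each color. We replace it by at most eight clauses, one for each forbidden triple of values.

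Each entry $(i,j)$ now owns a bounded number of items, and its clauses use only variables of the
entries $(i,j)$, $(i-1,j)$ and $(i,j-1)$. By adding unused variables, we give every entry the same
constant number $t_0\ge6$ of items. We number the items entry by entry, row after row. Every offset
differs by less than $t_0$ from $0$, $t_0$ or $t_0(n+1)$, so $t=6t_0$ works.\qed
\end{proof}

From now on, $\Phi$ is a colored formula with a layout having at most $t$ offsets.

\subsection{The Three Tests}

Given a positive integer $T$, we put
\begin{equation}\label{eq:params}
p=100T,\qquad\rho=\frac1{100T^2p^3},\qquad\text{and choose a prime $N$ with}\quad
\frac{24T^2}{\rho^2}\le N\le\frac{48T^2}{\rho^2}.
\end{equation}
So $N>p$ and $N=O(T^{12})$. Let $I=\{N+1,\dots,2N\}$. A \emph{line of direction $c$} is a subset of
$I^3$ obtained by fixing the two coordinates other than the $c$-th. There are $3N^2$ lines.

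\heading{The Ordered Set.}
Each item contributes two consecutive \emph{blocks} to $V$, and the items follow the layout.
\begin{itemize}
\item A variable $j$ contributes the \emph{dial} $\{w_j(s):s\in I\}$ and then the \emph{ruler}
$\{r_j(s):s\in[4N]\}$, both ordered by $s$.
\item A clause $C$ contributes the \emph{grid} $\{g_C(s):s\in I^3\}$ and then the grid
$\{\bar g_C(s):s\in I^3\}$, both ordered lexicographically by $(s_3,s_2,s_1)$.
\end{itemize}
We have $|V|\le2|\Phi|N^3$. Below, $j_c$ and $\sigma_c$ always refer to the clause $C$ in question.

\heading{The Ruler Test.}
Its budget is $1$. For each $h\in[2N]$, it has the family
$$F_h=\bigl\{(r_j(s),r_j(s+h)):\ j\text{ a variable},\ 1\le s\le4N-h\bigr\}.$$

\heading{The Line Test.}
Its budget is $1$. For each line $\ell$, of direction $c$, it has the family
$$F_\ell=\bigl\{(w_{j_c}(s_c),g_C(s)),\ (r_{j_c}(\sigma_cs_c),\bar g_C(s)):\ C\text{ a clause},\
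s\in\ell\bigr\}.$$

\heading{The Box Test.}
Its budget is $p^2$. For $\omega=(e_1,f_1,e_2,f_2,e_3,f_3)\in\mathbb Z_N^6$ and $i\in[p]^3$, let
$\varphi_\omega(i)$ be the point of $I^3$ whose $c$-th coordinate is congruent to $e_c+i_cf_c$ modulo
$N$. For each $\omega$, the test has the family
$$F_\omega=\bigl\{(\bar g_C(s),g_C(s)):\ C\text{ a clause},\ s\in\varphi_\omega([p]^3)\bigr\}.$$
All three tests have weight at most $p^2N^6=O(T^{74})$.

\subsection{From Assignments to Placements}

Let $A=4t+27$, which is an absolute constant.

\begin{lemma}\label{lem:complete}
For every assignment $v$, there is a placement $x$ of $V$ such that:
\begin{enumerate}
\item[(i)] Each family of the ruler test and of the line test has at most $A$ differences.
\item[(ii)] In each family of the box test, the pairs of the clauses satisfied by $v$ have at most
$Ap^2$ differences together.
\item[(iii)] The pairs of consecutive elements of $V$ have at most $340$ differences.
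\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=5N$. For a variable $j$ of color $c$ and for a clause $C$, we define local coordinates by
$$w_j(s)\mapsto v(j)\,s\,W^{c-1},\qquad r_j(s)\mapsto s\,W^{c-1},$$
$$g_C(s)\mapsto\sum_{c=1}^3v(j_c)\,s_c\,W^{c-1},\qquad
\bar g_C(s)\mapsto\sum_{c=1}^3\sigma_c\,s_c\,W^{c-1}.$$
These are numbers in base $W$ with digits at most $4N$. So they lie in $(0,W^3)$ and increase along
each block. For the item at position $z$, we shift its first block by $2zW^3$ and its second block by
$(2z+1)W^3$. This gives a placement $x$.

The differences of $F_h$ are among $h$, $hW$ and $hW^2$. For a line $\ell$ of direction $c$, the term
with $s_c$ cancels, so each difference of $F_\ell$ has the form
$$2\bigl(\pos(C)-\pos(j_c)\bigr)W^3+\sum_{c'\ne c}\tau_{c'}s_{c'}W^{c'-1},\qquad\tau_{c'}\in\{1,2\}.$$
The two coordinates $s_{c'}$ are fixed on $\ell$, so there are at most $4t$ values. This proves (i).

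A pair of $F_\omega$ has the difference $-W^3+\sum_c(v(j_c)-\sigma_c)s_cW^{c-1}$. There are at most
$27$ vectors of coefficients $v(j_c)-\sigma_c$, and each $s_c$ takes at most $p$ values. If $C$ is
satisfied, one coefficient is zero. This proves (ii).

By their local coordinates, the blocks have at most $17$ types: six of dials, three of rulers and
eight of grids. Consecutive elements inside a block of a given type have at most three differences.
The difference between the end of a block and the start of the next one is determined by their types.
So there are at most $3\cdot17+17^2=340$ values in (iii).\qed
\end{proof}

\subsection{From Placements to Assignments}

Throughout this subsection, $x$ is a placement passing all three tests with tolerance $T$. We call a
number $h\in[2N]$ or a line $\ell$ \emph{good} if its family has at most $T$ differences. At most
$N/500$ numbers and at most $3N^2/1000$ lines are not good.

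First, we show that the two ways of reading a ruler are far from each other.

\begin{lemma}\label{lem:ruler}
For every variable $j$ and every real $\gamma$, at most $8T^2$ numbers $s\in I$ satisfy
$x(r_j(2s))-x(r_j(s))=\gamma$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these numbers. We write $u(s)=x(r_j(s))$ and $D_h=D(x,F_h)$. For a real $z$, let
$\pi(z)$ be the number of good $h$ with $z\in D_h$. Then $\sum_z\pi(z)\le2NT$.

We call a pair $(s,h)\in S\times[N]$ \emph{admissible} if both $h$ and $s-h$ are good; note that
$s-h\in[2N]$. For such a pair, let
$$z(s,h)=u(2s)-u(s+h)\in D_{s-h}.$$
So $\pi(z(s,h))\ge1$. We estimate the sum of $1/\pi(z(s,h))$ over all admissible pairs in two ways.

Fix $s$. It lies in at least $N-2N/500\ge N/2$ admissible pairs. Their numbers $z(s,h)$ are distinct
because $u$ is strictly increasing, so their values of $\pi$ sum to at most $2NT$. By the
Cauchy--Schwarz inequality,
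$$\sum_h\frac1{\pi(z(s,h))}\ge\frac{(N/2)^2}{2NT}=\frac N{8T}.$$

Fix a good $h$. Since $z(s,h)=\gamma-(u(s+h)-u(s))\in\gamma-D_h$, it takes at most $T$ values. A value
$z$ occurs for at most $\pi(z)$ numbers $s$, because each of them gives a different good number $s-h$
with $z\in D_{s-h}$. Hence
$$\sum_s\frac1{\pi(z(s,h))}\le T.$$
Together, $|S|\cdot N/(8T)\le NT$.\qed
\end{proof}

\heading{The Decoded Assignment.}
For a variable $j$ and $\sigma\in\{1,2\}$, the \emph{mismatch} is the function
$$d_{j,\sigma}(s)=x(w_j(s))-x(r_j(\sigma s)),\qquad s\in I.$$
We call $s\in I$ \emph{$(j,\sigma)$-rare} if $d_{j,\sigma}$ attains the value $d_{j,\sigma}(s)$ at most
$\rho N$ times.

\begin{lemma}\label{lem:decode}
There is an assignment $v$ such that whenever $v(j)\ne\sigma$, at least $N/3$ elements of $I$ are
$(j,\sigma)$-rare.
\end{lemma}

\begin{proof}
Fix $j$. Each of the two mismatches has at most $1/\rho$ values which are attained more than $\rho N$
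times. So on the elements which are rare for neither $\sigma$, the function
$$d_{j,1}(s)-d_{j,2}(s)=x(r_j(2s))-x(r_j(s))$$
takes at most $1/\rho^2$ values. By Lemma~\ref{lem:ruler} and~\eqref{eq:params}, there are at most
$8T^2/\rho^2\le N/3$ such elements. Therefore, for some $\sigma$, at least $N/3$ elements are
$(j,\sigma)$-rare. We put $v(j)=3-\sigma$.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
The assignment $v$ of Lemma~\ref{lem:decode} satisfies $\Phi$.
\end{lemma}

\begin{proof}
Suppose that a clause $C$ is not satisfied, so $v(j_c)\ne\sigma_c$ for all three $c$. For $s\in I^3$,
let
$$\Gamma(s)=x(g_C(s))-x(\bar g_C(s)).$$
We call $s$ \emph{useful} if each $s_c$ is $(j_c,\sigma_c)$-rare and all three lines through $s$ are
good. The lines which are not good cover at most $0.003N^3$ points. So the fraction of useful points is
at least $1/27-0.003>0.034$.

\emph{On each line, $\Gamma$ attains each value in at most $T^2\rho N$ useful points.} Let $\ell$ be a
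line of direction $c$ containing a useful point, so $\ell$ is good. For $s\in\ell$, we have
$$\Gamma(s)-d_{j_c,\sigma_c}(s_c)=\bigl[x(g_C(s))-x(w_{j_c}(s_c))\bigr]
-\bigl[x(\bar g_C(s))-x(r_{j_c}(\sigma_cs_c))\bigr],$$
and both brackets belong to $D(x,F_\ell)$. So a given value of $\Gamma(s)$ leaves at most $T^2$ values
of $d_{j_c,\sigma_c}(s_c)$. Each of them is attained by at most $\rho N$ rare elements $s_c$.

\emph{A random box has many values.} Choose $\omega\in\mathbb Z_N^6$ uniformly, and write
$\varphi=\varphi_\omega$. For every $i\in[p]^3$, the point $\varphi(i)$ is uniform in $I^3$. Let
$i'\ne i$, say $i'_c\ne i_c$. Since $N>p$ is a prime, the residues $e_c+i_cf_c$ and $e_c+i'_cf_c$ are
independent and uniform. They are also independent of the other coordinates. So after fixing
$\varphi(i')$ and the other two coordinates of $\varphi(i)$, the point $\varphi(i)$ is uniform on a
line. By the previous paragraph,
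$$\Pr\bigl[\varphi(i)\text{ is useful and }\Gamma(\varphi(i))=\Gamma(\varphi(i'))\bigr]\le T^2\rho.$$
We call $i$ \emph{isolated} if $\Gamma(\varphi(i))\ne\Gamma(\varphi(i'))$ for all $i'\ne i$. By the
union bound, each $i$ is isolated with probability at least $0.034-p^3T^2\rho=0.024$. So the expected
number of isolated indices is at least $0.024p^3$.

On the other hand, isolated indices give distinct elements of $D(x,F_\omega)$, and there are never more
than $p^3$ of them. Since $x$ passes the box test, their expected number is at most
$Tp^2+p^3/1000=0.011p^3$. This is a contradiction.\qed
\end{proof}

\section{Construction of the Reduction}\label{sec:reduction}

In this section, we combine the three steps. All constants hidden in the $O$-notation are absolute,
unless stated otherwise.

\heading{The Graph $G(\Phi,k)$.}
For a large integer $k$, we put
$$M=\Bigl\lfloor\frac{k-2}{2A+4}\Bigr\rfloor,\qquad\kappa=\lfloor k^{1+1/300}\rfloor,\qquad
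K=\Bigl\lceil\frac{4\kappa}M\Bigr\rceil,\qquad T=(17000K)^4.$$
We construct the set $V$ and the three tests of Section~\ref{sec:formulas} for this $T$. Since
$K=O(k^{1/300})$, we have $N=O(k^{48/300})$, and the weights of the tests are $O(k^{296/300})$. For
$k\ge k_0$, where $k_0$ is a sufficiently large absolute constant, the weights are at most $M/4$ and
$M\ge340$.

We use two variants of the connecting set $F_0$.
\begin{itemize}
\item \emph{The path variant.} The set $F_0$ consists of the pairs of consecutive elements of $V$, and
$\Delta_0=|V|$.
\item \emph{The star variant}, used only for $k\ge|\Phi|^2$. The set $F_0$ joins the first element of
$V$ to all others, and $\Delta_0=2$. Here $|F_0|<|V|\le2|\Phi|N^3=O(k^{0.98})$, so $|V|\le M$ when
$k_0$ is large enough.
\end{itemize}
Let $H$ be the graph of Lemma~\ref{lem:combine}, let $\Delta=2\Delta_0+2$, and let $q$ be given
by~\eqref{eq:q}. We put $G(\Phi,k)=G(H,q)$. By Lemma~\ref{lem:upper}, it is a split interval graph.

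\begin{lemma}\label{lem:gap}
Let $k\ge k_0$ and $G=G(\Phi,k)$, in either variant. If $\Phi$ is satisfiable, then $\lambda(G)\le k$.
Otherwise $\lambda(G)>k^{1+1/300}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be satisfiable, and let $x$ be the placement of Lemma~\ref{lem:complete} for a satisfying
assignment. In both variants $|D(x,F_0)|\le M$. Lemma~\ref{lem:combine}(ii) gives
$\diff(H)\le(2A+4)M\le k-2$, and Lemma~\ref{lem:upper} gives $\lambda(G)\le k$.

Conversely, let $\lambda(G)\le k^{1+1/300}$, so $\lambda(G)\le\kappa$. By Lemma~\ref{lem:lower},
$\diff(H)\le4\kappa\le KM$. By Lemma~\ref{lem:combine}(iii), some placement of $V$ passes all three
tests with tolerance $T$. By Lemma~\ref{lem:sound}, $\Phi$ is satisfiable.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:fixed}]
We use the path variant. For a fixed $k$, the numbers $M$, $N$ and $\kappa$ are constants. So $|V(H)|$
and $\Delta$ are linear in $|\Phi|$, and $q\le2(2\Delta+3)(2\Delta+1)^\kappa$ is polynomial in
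$|\Phi|$. The graph $G(\Phi,k)$ can therefore be constructed in polynomial time. The theorem follows
from Lemmas~\ref{lem:sat} and~\ref{lem:gap}.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:poly}]
We use the star variant with $k=\max\{k_0,|\Phi|^2\}$. The graph $H$ has $2M|V|\le k^2$ vertices and at
most $k^4$ edges. Since $\Delta=6$, we have $q\le30(2\kappa+1)^6=O(k^{6.02})$. So $G(\Phi,k)$ is
constructed in polynomial time, and it has $n=O(k^{10.02})$ vertices. For $k_0$ large enough,
$n\le k^{11}$, and thus $n^{1/3300}\le k^{1/300}$. By Lemma~\ref{lem:gap}, approximating $\lambda$
within the factor $n^{1/3300}$ decides whether $\Phi$ is satisfiable.\qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:nesting}]
Let $\Phi$ have one variable of each color and all eight possible clauses. It is unsatisfiable, and
every layout of its $11$ items has at most $20$ offsets. For a large $k$, let $G=G(\Phi,k)$ in the star
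variant. As above, $G$ has $n\le k^{11}$ vertices, and $\lambda(G)>k^{1+1/300}$. It remains to show
that $\nu(G)\le9k$.

For a clause $C$, let $H_C$ be the subgraph of $H$ obtained by keeping only the pairs of $C$ in the
families of the box test. These eight subgraphs cover all edges of $H$. Applying
Lemma~\ref{lem:complete} to an assignment satisfying $C$, and then Lemma~\ref{lem:combine}(ii), we get
$\diff(H_C)\le k$.

Consider a chain of nested intervals in a representation built in Lemma~\ref{lem:upper}. It contains at
most one marker and at most one guard. If $(uv,i)$ is strictly contained in $(u'v',i')$, then
$u'\le u$, $v\le v'$ and $uv\ne u'v'$. So $u'v'$ is longer than $uv$ in every placement. Hence the main
vertices of the chain come from distinct edges, at most $k$ of them in each $H_C$. We get
$\nu(G)\le8k+2\le9k$.\qed
\end{proof}

\section{Conclusions}

We have shown that the interval count cannot be efficiently approximated within a polynomial factor
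unless $\cP=\cNP$, and that a gap from $k$ to $k^{1+1/300}$ is already hard for a fixed number $k$ of
lengths. The hardness needs no prescribed lengths and no pre-drawn intervals. It comes from the order
of endpoints alone. We close with three questions which our method leaves open.

\begin{problem}
Is it \cNP-hard to approximate $\lambda(G)$ within $n^{1-\varepsilon}$ for every $\varepsilon>0$?
\end{problem}

\begin{problem}
Is there a function $f$ such that \textsc{GapCount}$(k,f(k))$ is solvable in polynomial time for every
fixed $k$?
\end{problem}

Unless $\cP=\cNP$, Theorem~\ref{thm:fixed} forces $f(k)>k^{1+1/300}$ for large $k$. Our tests cannot
give much larger gaps, since the number of their families grows with the tolerance, and each family
costs a length.

\begin{problem}
Can $\lambda(G)$ be approximated within a constant factor on \nint{2}?
\end{problem}

Lemma~\ref{lem:combine} relies on long chains of nested intervals, so a hardness proof for bounded
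nesting would need a different way of keeping the families apart.

\end{document}
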